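# Functorial Weyl quantization and Dirac generating operators in every even degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grützmann, Michel and Xu quantized symplectic N-manifolds of degree 2 and matched Courant algebroid structures with skew-symmetric Dirac generating operators. We extend both results to every even degree $n\ge2$ and to degenerate Poisson brackets. If the coordinates have degree less than $3n/2$, the self-dual quantization is unique and functorial for all Poisson maps. This bound is sharp. Generating operators square to zero for $n\ge4$. For $n=2$ we give a closed formula for the square, which also computes the curvature of non-Hamiltonian differentials. We evaluate it at singular points of a Courant algebroid and answer a question left open by Grützmann, Michel and Xu.

## 1. Introduction

### 1.1 Known results

Let $E\to M$ be a pseudo-Euclidean vector bundle of even rank with a twisted spinor bundle $\mathbb S$. Let $\mathcal M$ be the associated symplectic N-manifold of degree 2. Grützmann, Michel and Xu [GMX] proved the following.

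* There is a Weyl quantization $\mathcal O(\mathcal M)\to\mathcal D(M,\mathbb S)_{\mathbb R}$.
* It induces a bijection between degree 3 solutions of $\{\Theta,\Theta\}=0$, that is, Courant algebroid structures, and skew-symmetric Dirac generating operators $D$.
* The square $D^2$ gives an invariant $f_E\in C^\infty(M)$. Where the anchor has locally constant rank, $f_E$ is the squared norm of the Cartan 3-form of the isotropy Lie algebra. They left open whether this holds at all points [GMX, end of §5.5].

Generating operators are due to Alekseev and Xu [AX]. Ševera [S, Letter 6] obtained the canonical one, for any Courant algebroid, from a natural deformation quantization; see also [SV]. Related work includes [CS, CD, CCLX, HOS]. All of these treat the symplectic case in degree 2.

General existence theorems for star products are also known. Bordemann [B] treats even symplectic supermanifolds. Kontsevich's formality theorem [K] holds for graded manifolds [CF], and formality lifts Poisson vector fields to derivations [JSW]. Pridham [P] obtains self-dual curved $A_\infty$ quantizations of derived Poisson structures from an even associator. These theorems do not assert uniqueness up to unique isomorphism, or functoriality for all Poisson maps.

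### 1.2 Definitions

Fix an even integer $n\ge2$. Let $\mathcal M$ be an N-manifold over $M$. Its algebra of functions is noncanonically
$$\mathcal O=\bigoplus_{k\ge0}\mathcal O_k\cong S_R(V),\qquad R=C^\infty(M),$$
where $V$ is the module of sections of a positively graded vector bundle of finite rank. Suppose $\mathcal O$ has a Poisson bracket of degree $-n$, with bivector $\pi$.

Call $\mathcal M$ **admissible** if all its coordinates have degree less than $3n/2$. Every symplectic N-manifold of degree $n$ is admissible, because its coordinates have degree at most $n$.

All commutators are graded, and $a\circ b=\frac12(ab+(-1)^{|a||b|}ba)$. Commutators preserve parity, so a nonzero bracket of odd degree cannot be the leading term of one. This is why $n$ is even.

A **quantization** of $\mathcal M$ consists of a graded unital associative algebra $A=\bigoplus_{k\ge0}A_k$, a central non-zero-divisor $\hbar\in A_n$, and a surjective graded homomorphism $\sigma:A\to\mathcal O$ with kernel $\hbar A$, such that
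$$\sigma(\hbar^{-1}[a,b])=\{\sigma a,\sigma b\}.$$
We identify $A_k=\mathcal O_k$ for $k<n$. Setting $\hbar=1$ gives a filtered algebra with associated graded algebra $\mathcal O$.

A **self-dual** quantization has in addition a degree-preserving linear involution $t$ with
$$t(ab)=(-1)^{|a||b|}t(b)t(a),\qquad t(\hbar)=-\hbar,\qquad \sigma t=\sigma .$$
Morphisms are graded $\mathbb R[\hbar]$-algebra maps commuting with $t$.

A **generating operator** is an element $D\in A_{n+1}$ with $D^2\in\hbar^3A$. It is self-dual if $tD=D$.

### 1.3 Results

**Theorem A.** Let $\mathcal M$ be admissible.

1. It has a self-dual quantization $A=A(\mathcal M)$, unique up to a unique isomorphism lifting the identity. If $\mathcal M'$ is also admissible, every homomorphism of graded Poisson algebras $\mathcal O(\mathcal M')\to\mathcal O(\mathcal M)$ lifts to exactly one morphism $A(\mathcal M')\to A(\mathcal M)$.

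2. There is a *Weyl map*: a graded $\mathbb R[\hbar]$-linear isomorphism $W:\mathcal O[\hbar]\to A$ such that $\sigma W(F)=F$ and $tW(F)=W(F)$ for $F\in\mathcal O$, and such that the induced star product is bidifferential.

3. All Weyl maps agree in degrees less than $2n$. Their common restriction $q$ is natural for Poisson maps. For $|F|,|G|<2n$,
$$qF\circ qG=q(FG)\qquad\text{if }|F|+|G|<2n,\tag{1}$$
$$[qF,qG]=\hbar\,q\{F,G\}\qquad\text{if }|F|+|G|<3n.\tag{2}$$

4. The bounds are sharp for every even $n$. Uniqueness fails if coordinates of degree $3n/2$ are allowed. On $T^*[n]\mathbb R$, no linear extension of $q$ to degree $2n$ with $\sigma q=\mathrm{id}$ satisfies the identity in (2) for $|F|=n$, $|G|=2n$.

**Theorem B.** Let $\mathcal M$ be admissible.

1. Let $Q$ be a Poisson vector field of degree 1 with $Q^2=0$. The expression
$$\kappa=-\tfrac1{48}\,\pi^{ij}\,\partial_i\partial_kQ^l\,\partial_j\partial_lQ^k\ \in\ \mathcal O_{2-n},\tag{3}$$
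read with the sign rule of §2, is independent of coordinates. There is a unique $\hbar$-linear derivation $\widehat Q$ of $A$ of degree 1 that lifts $Q$ and commutes with $t$. It is natural for Poisson maps preserving $Q$, and
$$\widehat Q^{\,2}=\hbar\,[\kappa,\cdot\,],\qquad \widehat Q\kappa=0 .$$

2. The map $\Theta\mapsto D=q(\Theta)$ is a bijection from the solutions of $\{\Theta,\Theta\}=0$ in $\mathcal O_{n+1}$ onto the self-dual generating operators. For $Q=\{\Theta,\cdot\}$,
$$\widehat Q=\hbar^{-1}[D,\cdot\,],\qquad D^2=\hbar^3\kappa .$$
The operator $D$ generates all the derived brackets: for $|F_1|,\dots,|F_r|\le n$,
$$[\cdots[D,qF_1],\dots,qF_r]=\hbar^r\,q\{\cdots\{\Theta,F_1\},\dots,F_r\}.$$

In particular, $\widehat Q^2=0$ and $D^2=0$ when $n\ge4$.

Thus every Poisson Lie $n$-algebroid with $n\ge4$ even quantizes canonically to a differential graded algebra. For $n=2$ these objects are the LA-Courant algebroids of [L]. They quantize to curved differential graded algebras, and (3) extends the invariant of [GMX] to them.

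Now let $E$ be a Courant algebroid with anchor $\rho$. For $x\in M$, let $\mathfrak g_x=\ker\rho_x/(\ker\rho_x)^\perp$ be the isotropy quadratic Lie algebra. Let $C_x$ be its Cartan 3-form, with $|C_x|^2=\frac16C_{abc}C^{abc}$. By linearizing the anchor, $\mathfrak g_x$ acts on the normal space $T_xM/\rho(E_x)$. Let $\tau_x\in\mathfrak g_x^*$ be the trace of this action.

**Theorem C.** At every point $x$, regular or not,
$$f_E(x)=-8\kappa(x)=|C_x|^2-|\tau_x|^2 .$$
There is a Courant algebroid of rank 4 over $\mathbb R^2$ with $f_E\equiv0$ and $|C_0|^2=-2$. Hence the question in [GMX] has a negative answer.

Here $f_E$ is normalized to equal $|C_x|^2$ at regular points. The factor 8 reflects the normalization of the Clifford relation.

The last result determines what happens without self-duality.

**Theorem D.** Let $A$ be any quantization, real or complex, and let $\Theta\in\mathcal O_{n+1}$ satisfy $\{\Theta,\Theta\}=0$. Put $Q=\{\Theta,\cdot\}$. There is a class in $H^2(\mathcal O,Q)$ that vanishes exactly when $\Theta$ is the symbol of a generating operator in $A$.

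In particular, let $E$ be a Courant algebroid of even rank and $S$ a complex spinor bundle. Then $S$ carries a complex Dirac generating operator for $E$ if and only if $\rho^*c_1(S)=0$ in $H^2(\mathcal O,Q)\otimes\mathbb C$.

### 1.4 Comparison with earlier work

To recover [GMX], let $A_k$ consist of the operators of parity $k$ in their filtered piece $\mathcal D_k(M,\mathbb S)_{\mathbb R}$. Take $\hbar=1\in A_2$, and set $tP=(-1)^{k(k-1)/2}P^*$ on $A_k$. By [GMX, §§3.2–3.3] this is a self-dual quantization, so it is $A(\mathcal M)$. For $D\in A_3$, the condition $tD=D$ says $D^*=-D$, and $D^2\in\hbar^3A$ says $D^2\in C^\infty(M)$.

For an example in higher degree, take $T^*[n]T[1]M$. Here $A$ is the Rees algebra of differential operators on $T[1]M$, and $t$ comes from formal transposition. A closed $(n+1)$-form $H$ gives the generating operator $D=\hbar d+H$.

Neither the bare existence of a star product nor the canonical operator for Courant algebroids is claimed as new. The new results are:

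* uniqueness and functoriality in the sharp range of Theorem A;
* Theorem B in higher degrees and for degenerate brackets, together with formula (3);
* Theorems C and D.

The use of a transposition to single out $D$ is Ševera's idea. Rigidity from an involution and a bound on weights also appears in [P, §1].

## 2. Conventions

**Signs.** Formulas are written for even arguments and read with the Koszul rule. Index expressions denote tensor products and contractions of graded modules, so a closed loop of indices is a supertrace. Since $n$ is even, $\pi$ is an even antisymmetric tensor. Our index computations use only this antisymmetry, the symmetry of higher derivatives, and the Leibniz and Jacobi identities. They therefore hold in the graded setting. Odd arguments are reduced to even ones by multiplying them by auxiliary odd constants, as in the "even rules" of [DM].

**Degrees.** Put $m=3n/2-1$. For admissible $\mathcal M$, the algebra $\mathcal O$ is generated in degrees at most $m$. Evaluating on generators gives:

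> **(V)** A multiderivation of $\mathcal O$ with $p$ arguments and degree less than $-pm$ is zero.

**Hochschild cochains.** Cochains are polydifferential operators that vanish when any argument is constant, and $\delta$ is the Hochschild differential. We use the Hochschild–Kostant–Rosenberg theorem for graded manifolds [CF] in the following form:

> **(HKR)** The alternation of a homogeneous cocycle is a multiderivation. If it vanishes, the cocycle is $\delta$ of a cochain of the same degree.

The formality theorem is not used. In §§3–6, $\mathcal M$ is admissible unless stated otherwise.

## 3. Uniqueness and functoriality

Let $A$ be any self-dual quantization, and let $A^\pm$ be the $\pm1$ eigenspaces of $t$.

**Lemma 1.** The space $A^+$ is closed under $\circ$ and $\hbar^{-1}[\,,\,]$. The map $\sigma:A^+\to\mathcal O$ is onto, with kernel $\hbar^2A^+$.

*Proof.* The first claim follows from $t(a\circ b)=ta\circ tb$ and $t[a,b]=-[ta,tb]$. Surjectivity follows by replacing a lift $a$ with $\frac12(a+ta)$.

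If $a\in A^-$, then $\sigma a=-\sigma a$, so $a=\hbar b$, and cancelling $\hbar$ gives $tb=b$. Thus $A^-=\hbar A^+$. If $a\in A^+$ and $\sigma a=0$, then $a=\hbar b$ with $b\in A^-$. Hence $a\in\hbar^2A^+$. ∎

Since $|\hbar^2|=2n$, the map $\sigma:A^+_k\to\mathcal O_k$ is bijective for $k<2n$. Let $q$ be its inverse. Every Weyl map restricts to $q$.

The two sides of (1) lie in $A^+$, have degree less than $2n$, and have the same symbol. So they are equal. The same argument proves (2), after division by $\hbar$.

Let $U(\mathcal O)$ be the graded $\mathbb R[\hbar]$-algebra generated by symbols $\widehat F$, linear in $F\in\mathcal O_{\le 2n-2}$. The relations are $\widehat1=1$ and
$$\widehat F\circ\widehat G=\widehat{FG}\quad(|F|+|G|\le2n-2),\qquad 
[\widehat F,\widehat G]=\hbar\,\widehat{\{F,G\}}\quad(|F|,|G|\le m).\tag{4}$$
They make sense because $m\le 2n-2$ and $2m-n=2n-2$.

**Lemma 2.** The assignment $\widehat F\mapsto qF$ is an isomorphism $U(\mathcal O)\to A$. The elements $qF$ with $|F|\le m$ generate $A$ over $\mathbb R[\hbar]$.

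*Proof.* By (1) and (2), the assignment defines a homomorphism $\phi:U\to A$.

The first relation shows that $U$ is generated by the $\widehat F$ with $|F|\le m$. The second then shows that $U/\hbar U$ is graded commutative. In this quotient, $f\mapsto\widehat f$ is a homomorphism on $R$, and $v\mapsto\widehat v$ is $R$-linear on $V$.

We obtain a surjection $\mathcal O=S_R(V)\to U/\hbar U$. Its composite with $U/\hbar U\to A/\hbar A=\mathcal O$ is the identity. So $\phi$ is bijective modulo $\hbar$.

Induction on degree now shows that $\phi$ is onto. If $\phi(u)=0$, then $u=\hbar u'$, and $\phi(u')=0$ because $\hbar$ is not a zero-divisor in $A$. Induction on degree gives $u=0$. ∎

A Poisson homomorphism $\psi$ preserves the relations (4). It therefore lifts by $qF\mapsto q(\psi F)$, and the lift commutes with $t$ because it does so on generators.

Conversely, any morphism lifting $\psi$ preserves the $+1$ eigenspaces. So it must send $qF$ to $q(\psi F)$ whenever $|F|<2n$. Taking $\psi=\mathrm{id}$ gives uniqueness of $A$. This proves parts 1 and 3 of Theorem A, apart from existence.

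## 4. A local identity

We work in a coordinate chart. In this section, lower indices on $F,G,H,X,Y,\pi$ denote partial derivatives. Thus $\{F,G\}=\pi^{ij}F_iG_j$. Write $X_F=\{F,\cdot\}$ for the Hamiltonian vector field of $F$.

### 4.1 A cocycle

Let $\nabla$ be the flat connection of the chart. For a vector field $X$, put $\alpha(X)=L_X\nabla$. This tensor has components $X^l_{ik}$, and
$$L_X\alpha(Y)-L_Y\alpha(X)=\alpha([X,Y]).\tag{5}$$
For two tensors of this type, put $\beta(a,b)=\pi^{ij}a^l_{ik}b^k_{jl}$. The pairing $\beta$ is antisymmetric, has degree $-n$, and is invariant under Poisson vector fields. Define
$$c(X,Y)=\beta(\alpha(X),\alpha(Y))=\pi^{ij}X^l_{ik}Y^k_{jl}.$$
This is a Gelfand–Fuks cocycle contracted with $\pi$. On Hamiltonian fields of a symplectic manifold it is, up to sign, Vey's cocycle [V].

For Poisson vector fields $X,Y,Z$, invariance of $\beta$ and (5) give
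$$\sum_{\rm cyc}X\,c(Y,Z)=\sum_{\rm cyc}\beta\big(L_X\alpha(Y)-L_Y\alpha(X),\alpha(Z)\big)=\sum_{\rm cyc}c([X,Y],Z).\tag{6}$$

### 4.2 Normal products

A **symmetric product** is an $\hbar$-bilinear product $\star=\sum_k\hbar^kB_k$ on $\mathcal O[\hbar]$, not necessarily associative, with
$$B_0(F,G)=FG,\qquad B_1(F,G)=\tfrac12\{F,G\},\qquad B_k(G,F)=(-1)^kB_k(F,G).$$
For $k\ge1$, $B_k$ is required to be a cochain of degree $-kn$. The sum defining $F\star G$ is finite for degree reasons.

Associativity at order $\hbar^k$ is the equation $\delta B_k=\Omega_k$, where
$$\delta B(F,G,H)=FB(G,H)-B(FG,H)+B(F,GH)-B(F,G)H,$$
$$\Omega_k(F,G,H)=\sum_{\substack{i+j=k\\ i,j\ge1}}\big(B_i(B_j(F,G),H)-B_i(F,B_j(G,H))\big).$$

Kontsevich's second-order operator [K] is
$$K(F,G)=\tfrac18\pi^{ij}\pi^{kl}F_{ik}G_{jl}+\tfrac1{12}\pi^{ij}\pi^{kl}_j\,(F_{ik}G_l+G_{ik}F_l)-\tfrac1{24}\pi^{il}_k\pi^{jk}_lF_iG_j .$$
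It is symmetric and satisfies $\delta K=\Omega_2$. To check this, note that the terms without derivatives of $\pi$ agree as for the Moyal product, and that the last term of $K$ is $\delta$-closed. Put $P^{ikl}=\pi^{ij}\pi_j^{kl}$. The remaining coefficients of $F_aG_bH_c$ in $\delta K$ and $\Omega_2$ are
$$\tfrac1{12}(2P^{bca}-P^{abc}-P^{cab})\qquad\text{and}\qquad-\tfrac14(P^{abc}+P^{cab}).$$
Both equal $\frac14P^{bca}$ by the Jacobi identity.

Call a symmetric product on a chart **normal** if $B_2=K$. Any symmetric product that is associative modulo $\hbar^3$ can be made normal on a chart. Indeed, $B_2-K$ is a symmetric cocycle, so it equals $\delta S$ by (HKR). Conjugation by $1+\hbar^2S$ preserves symmetry and replaces $B_2$ by $K$.

### 4.3 Lifting Poisson vector fields

**Lemma 3.** Let $\star$ be normal. For a Poisson vector field $X$, set
$$\widetilde XF=XF-\tfrac{\hbar^2}{24}\,c(X,X_F).$$
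Then $\widetilde X$ is a derivation of $\star$ modulo $\hbar^3$. For two Poisson vector fields,
$$[\widetilde X,\widetilde Y]\equiv\widetilde{[X,Y]}-\tfrac{\hbar^2}{24}\{c(X,Y),\cdot\}\pmod{\hbar^3}.\tag{7}$$

*Proof.* At orders $0$ and $1$, the derivation property holds because $X$ is Poisson. Put $T(F)=c(X,X_F)$. At order 2 we must show that
$$XK(F,G)-K(XF,G)-K(F,XG)=\tfrac1{24}\big(T(FG)-T(F)G-F\,T(G)\big).\tag{8}$$
Introduce
$$a^{rst}=\pi^{ri}\pi^{sk}X^t_{ik},\qquad u^{rs}=\pi^{ij}X^s_{ik}\pi^{rk}_j,\qquad v^{rs}=\pi^{is}X^l_{ik}\pi^{rk}_l .$$
Note that $a^{rst}=a^{srt}$. Expanding $T(F)=\pi^{ij}X^l_{ik}\,\partial_j\partial_l(\pi^{rk}F_r)$ gives
$$T(F)=-a^{rst}F_{rst}+(u^{rs}+v^{rs})F_{rs}+(\text{a vector field})F .$$
So the right side of (8) is
$$-\tfrac1{24}(a^{rst}+2a^{rts})G_{rs}F_t+\tfrac1{24}(u^{rs}+v^{rs})F_rG_s+(F\leftrightarrow G).\tag{9}$$

For the left side, regard each factor in $K$ as a tensor and take Lie derivatives. We have $L_X\pi=0$ and $L_X(F_i)=(XF)_i$. We also have
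$$L_X(F_{ik})=(XF)_{ik}-X^r_{ik}F_r,\qquad L_X(\pi^{kl}_j)=X^k_{jr}\pi^{rl}+X^l_{jr}\pi^{kr}.$$
The last identity follows by differentiating $L_X\pi=0$. The three terms of $K$ therefore contribute
$$\begin{aligned}
&-\tfrac18a^{rst}G_{rs}F_t+(F\leftrightarrow G),\\
&\tfrac1{12}(a^{rst}-a^{rts})G_{rs}F_t+\tfrac1{12}u^{rs}F_rG_s+(F\leftrightarrow G),\\
&\tfrac1{24}(v^{rs}-u^{rs})F_rG_s+(F\leftrightarrow G).
\end{aligned}$$
Their sum is (9). This proves (8).

For (7), put $Z=X_F$. Then $X_{YF}=[Y,Z]$, and likewise for $X$. The coefficient of $-\hbar^2/24$ in $[\widetilde X,\widetilde Y]F$ is
$$X\,c(Y,Z)+Y\,c(Z,X)-c([Y,Z],X)-c([Z,X],Y).$$
By (6), this equals
$$c([X,Y],Z)-Z\,c(X,Y)=c([X,Y],X_F)+\{c(X,Y),F\}.\qquad∎$$

**Lemma 4.** If $\star$ is normal and associative modulo $\hbar^4$, then
$$[F,G]_\star=\hbar\{F,G\}-\tfrac{\hbar^3}{24}\,c(X_F,X_G)+O(\hbar^5).\tag{10}$$

*Proof.* By symmetry, the commutator contains only odd powers of $\hbar$. The map
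$$\hbar^{-1}[F,\cdot]_\star=X_F+2\hbar^2B_3(F,\cdot)+O(\hbar^4)$$
is a derivation modulo $\hbar^3$. So is $\widetilde{X_F}$. Hence
$$2B_3(F,G)+\tfrac1{24}c(X_F,X_G)$$
is a derivation of $\mathcal O$ in $G$. It is antisymmetric, so it is a biderivation. Its degree is $-3n<-2m$, so it vanishes by (V). ∎

## 5. Existence and sharpness

### 5.1 Existence

We construct a global associative symmetric product by induction. The parity argument is classical [BFFLS].

Let $k\ge2$, and suppose that $\star=\sum_{i<k}\hbar^iB_i$ is symmetric and associative modulo $\hbar^k$. Then $\Omega_k$ is a Hochschild cocycle [G] of degree $-kn$. Symmetry gives
$$\Omega_k(H,G,F)=(-1)^{k+1}\Omega_k(F,G,H).\tag{11}$$
Up to a nonzero constant, the alternation of $\Omega_k$ is the coefficient of $\hbar^k$ in
$$J(F,G,H)=\sum_{\rm cyc}[[F,G]_\star,H]_\star=O(\hbar^k).$$
We show that this alternation vanishes.

* **$k$ odd.** This follows from (11).
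* **$k=2$.** This is the Jacobi identity.
* **$k\ge6$.** The alternation is a triderivation of degree $-kn<-3m$, so (V) applies.
* **$k=4$.** The claim is local, and conjugation by $1+\hbar^2S$ does not change the $\hbar^4$ coefficient of $J$. So we may assume that $\star$ is normal. By (10), the coefficient is
$$-\tfrac1{24}\sum_{\rm cyc}\big(c([X_F,X_G],X_H)-X_H\,c(X_F,X_G)\big).$$
It vanishes by (6).

By (HKR), $\Omega_k=\delta B$ for some $B$ of degree $-kn$. Let $B^{\rm op}(F,G)=B(G,F)$. Then $\delta B^{\rm op}(F,G,H)=-\delta B(H,G,F)$, so (11) gives $\delta B^{\rm op}=(-1)^k\Omega_k$. The induction continues with
$$B_k=\tfrac12\big(B+(-1)^kB^{\rm op}\big).$$

The resulting algebra $(\mathcal O[\hbar],\star)$, with $t:\hbar\mapsto-\hbar$, is a self-dual quantization. The identity of $\mathcal O[\hbar]$ is a Weyl map. This completes the proof of parts 1–3 of Theorem A.

### 5.2 Sharpness

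Let $\mathcal O$ be freely generated over $\mathbb R$ by two elements $y,z$ of degree $3n/2$, with zero bracket. For $\lambda\in\mathbb R$, consider the Weyl or Clifford algebra over $\mathbb R[\hbar]$ with relations
$$[y,z]=\lambda\hbar^3,\qquad [y,y]=[z,z]=0 .$$
It is a self-dual quantization, with $ty=y$ and $tz=z$. It is graded commutative only for $\lambda=0$. So uniqueness fails.

The second claim follows from a Groenewold-type argument. On $T^*[n]\mathbb R$, take coordinates with $\{p,x\}=1$. By uniqueness, $A$ is the Moyal algebra. Write $\operatorname{ad}F=\hbar^{-1}[F,\cdot]_\star$.

Suppose an extension as in part 4 exists, and write $q(p^2)=p^2+\hbar a(x)p+\hbar^2b(x)$. The bracket rule with $F=p$ shows that $a$ and $b$ are constant. With $F=xp$ it gives $a=b=0$. Classically,
$$\{x^2p,\{x^2p,p^2\}\}+2\{x^3p,p^2\}=0 .$$
The Moyal product gives
$$\operatorname{ad}(x^2p)\,p^2=-4xp^2,\qquad \operatorname{ad}(x^3p)\,p^2=-6x^2p^2,$$
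$$\operatorname{ad}(x^2p)(xp^2)=-3x^2p^2+\tfrac12\hbar^2 .$$
Applying $q$ to the classical identity would give $-2\hbar^2=0$, a contradiction. Theorem A is proved. ∎

## 6. Proof of Theorem B

**The function $\kappa$ is well defined.** On a chart, $\kappa=-\frac1{48}\beta(a,a)$ with $a=\alpha(Q)$. Since $[Q,Q]=0$, equation (5) gives $L_Qa=0$. Hence $Q\kappa=0$.

Let $a'$ come from a second chart. The two flat connections differ by a tensor $\gamma$ of degree 0, and $a'-a=L_Q\gamma$. Therefore
$$\beta(a',a')-\beta(a,a)=Q\big(\beta(\gamma,a')-\beta(a,\gamma)\big).$$
The function in parentheses has degree $1-n<0$, so it is zero.

**The lift $\widehat Q$.** A lift commuting with $t$ preserves $A^+$. It must therefore satisfy
$$\widehat Q(qF)=q(QF)\qquad(|F|\le2n-2).$$
This formula defines a derivation from the free algebra on the $\widehat F$ to $A$. It annihilates the relations (4). For the first relation, use (1) in total degree at most $2n-1$. For the second, use (2) in total degree at most $2m+1=3n-1$, together with the fact that $Q$ is Poisson.

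By Lemma 2, the derivation descends to $A$. It lifts $Q$, commutes with $t$, and is natural, because these statements hold on generators. Also $\widehat Q\kappa=q(Q\kappa)=0$.

**The square of $\widehat Q$.** Both $\widehat Q^2$ and $\hbar[\kappa,\cdot]$ are derivations, so it suffices to compare them on $qF$ with $|F|\le m$. The element $\widehat Q^2(qF)$ lies in $A^+$ and has zero symbol. By Lemma 1 it lies in $\hbar^2A^+$.

If $n\ge4$, its degree is at most $m+2<2n$, so it vanishes. In this case $\kappa=0$ too, since $\kappa$ has negative degree.

Let $n=2$, so that $m=2$. Then $\widehat Q^2(qF)$ is $\hbar^2$ times a function on $M$. Restriction to a chart is a Poisson homomorphism. By Theorem A and naturality, we may therefore compute this function with an associative normal product on a chart.

There $\widehat Q=Q+\hbar^2Q_2+O(\hbar^4)$, because $\widehat Q$ commutes with $t$. By Lemma 3, the $\hbar^2$ coefficient of $\widehat Q-\widetilde Q$ is a derivation of $\mathcal O$. It has degree $-3$, so it vanishes by (V). Now (7) with $X=Y=Q$ gives
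$$2\widehat Q^2\equiv-\tfrac{\hbar^2}{24}\{c(Q,Q),\cdot\}=2\hbar^2\{\kappa,\cdot\}\pmod{\hbar^3}.$$
For $|F|\le2$ the higher terms vanish by degree. Hence $\widehat Q^2(qF)=\hbar[\kappa,qF]$, which proves part 1.

**Generating operators.** Since $n+1<2n$, the elements of $A^+_{n+1}$ are exactly the $D=q(\Theta)$. The element $\hbar^{-1}[D,D]=2\hbar^{-1}D^2$ lies in $A^+$ and has symbol $\{\Theta,\Theta\}$. By Lemma 1,
$$\{\Theta,\Theta\}=0\iff D^2\in\hbar^3A .$$
This is the asserted bijection.

The derivation $\hbar^{-1}[D,\cdot]$ lifts $Q$ and commutes with $t$, so it equals $\widehat Q$.

If $n\ge4$, then $D^2=0$ because $2n+2<3n$. If $n=2$, then $D^2$ is $\hbar^3$ times a function on $M$. Formula (10) computes it on each chart:
$$2D^2=-\tfrac{\hbar^3}{24}c(Q,Q)=2\hbar^3\kappa .$$

Finally, every iterated bracket $\{\cdots\{\Theta,F_1\},\dots,F_j\}$ has degree at most $n+1$. Since $2n+1<3n$, repeated use of (2) gives the derived bracket formula. ∎

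## 7. Proof of Theorem C

We use Roytenberg's local description of a Courant algebroid [R]. Take coordinates $x^i$ on $M$ and a frame $(e_I)$ of $E$ with constant Gram matrix $g_{IJ}$. There are Darboux coordinates $(x^i,\xi^I,p_i)$ with $\{p_i,x^j\}=\delta_i^j$ and $\{\xi^I,\xi^J\}=g^{IJ}$. In them,
$$\Theta=\xi^I\ell_I-C,\qquad \ell_I=\rho_I^ip_i,\qquad C=\tfrac16C_{IJK}\xi^I\xi^J\xi^K,$$
where $C_{IJK}=\langle[\![e_I,e_J]\!],e_K\rangle$ is totally antisymmetric. We also use the standard identities
$$\rho\rho^*=0,\qquad [\![\rho^*df,\cdot]\!]=0,\qquad \rho[\![s,s']\!]=[\rho s,\rho s'].$$

**The normal action.** Let $s$ be a section with $\rho(s)_x=0$. By the third identity, the linearization of $\rho(s)$ at $x$ preserves $\rho(E_x)$. If $s(x)=0$, its image lies in $\rho(E_x)$. So the induced endomorphism of $T_xM/\rho(E_x)$ depends only on $s(x)$. By the first identity, it is zero for $s(x)\in\operatorname{im}\rho_x^*=(\ker\rho_x)^\perp$. Thus its trace $\tau_x$ is well defined on $\mathfrak g_x$.

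**A formula in any such frame.** By uniqueness, $A$ is the Moyal–Clifford algebra in a Darboux chart. So $\kappa$ is the $\hbar^3$ coefficient of $\Theta\star\Theta$. We have
$$\xi^I\star\xi^J=\xi^I\xi^J+\tfrac\hbar2g^{IJ},$$
$$\ell_I\star\ell_J=\ell_I\ell_J+\tfrac\hbar2\{\ell_I,\ell_J\}-\tfrac{\hbar^2}4\,\partial_j\rho_I^i\,\partial_i\rho_J^j .$$
The products of $\xi^I\ell_I$ with $C$ retain at least two $\xi$'s, so they do not contribute. The $\hbar^3$ coefficient of $C\star C$ is $-\frac18|C|^2$, as one sees in an orthogonal basis. Hence
$$-8\kappa=\tfrac16C_{IJK}C^{IJK}+g^{IJ}\,\partial_j\rho^i_I\,\partial_i\rho^j_J .\tag{12}$$

**An adapted frame.** Fix $x$ and let $r=\operatorname{rank}\rho_x$. Choose coordinates such that $dx^1,\dots,dx^r$ restrict to a basis of $\rho(E_x)^*$.

The sections $u^\mu=\rho^*dx^\mu$, for $\mu\le r$, span an isotropic subbundle near $x$. Complete them to a frame $(u^\mu,v_\mu,e_a)$ with constant Gram matrix such that
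$$\langle u^\mu,v_\nu\rangle=\delta^\mu_\nu,\qquad\langle v_\mu,v_\nu\rangle=0,\qquad e_a\perp u^\mu,v_\mu .$$
At $x$, the $u^\mu$ span $(\ker\rho_x)^\perp$. So $\rho(e_a)_x=0$, and the $e_a$ give a basis of $\mathfrak g_x$.

Both $\rho(u^\mu)$ and $[\![u^\mu,\cdot]\!]$ vanish identically. The inverse metric pairs each $v$-index with a $u$-index. Thus only the $e_a$ contribute to (12). Writing $J_a=(\partial_j\rho^i_a)(x)$, we obtain
$$-8\kappa(x)=|C_x|^2+g^{ab}\operatorname{tr}(J_aJ_b).$$

In this frame, $\rho\rho^*=0$ reads $g^{ab}\rho_a^i\rho_b^j=0$. Apply $\partial_i\partial_j$, sum over $i$ and $j$, and evaluate at $x$. Since every $\rho_a^i$ vanishes at $x$, the result is
$$g^{ab}\operatorname{tr}(J_aJ_b)=-g^{ab}\operatorname{tr}J_a\,\operatorname{tr}J_b .$$

It remains to identify $\operatorname{tr}J_a$. We have $\rho(e_a)x^\mu=\langle e_a,u^\mu\rangle=0$ identically. So the image of $J_a$ lies in $\bigcap_\mu\ker dx^\mu$, which is a complement of $\rho(E_x)$. Since $J_a$ also preserves $\rho(E_x)$, it vanishes on $\rho(E_x)$. Hence $\operatorname{tr}J_a=\tau_x(e_a)$, and
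$$-8\kappa(x)=|C_x|^2-|\tau_x|^2 .$$

If $\rho$ has constant rank near $x$, the $u^\mu$ span $(\ker\rho)^\perp$ near $x$. Then $\rho(e_a)\equiv0$, so $\tau_x=0$. The smooth functions $-8\kappa$ and $f_E$ therefore agree on the dense set of regular points, and hence everywhere.

**The example.** Give $\mathfrak{gl}_2(\mathbb R)$ the nondegenerate invariant form
$$\langle a,b\rangle=\operatorname{tr}(ab)-\operatorname{tr}a\,\operatorname{tr}b,$$
so that $\langle a,a\rangle=-2\det a$. Let it act on $\mathbb R^2$ in the standard way.

The stabilizer of a nonzero vector is two-dimensional and consists of singular matrices, so it is Lagrangian. The stabilizer of $0$ is the whole algebra. An action of a quadratic Lie algebra with coisotropic stabilizers makes the trivial bundle a Courant algebroid, whose anchor is the action and whose bracket extends the Lie bracket on constant sections [LM]. So $E=\mathbb R^2\times\mathfrak{gl}_2$ is a Courant algebroid.

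For $x\ne0$ we have $\mathfrak g_x=0$. Hence $f_E\equiv0$ by continuity.

At the origin, $\mathfrak g_0=\mathfrak{gl}_2$. The standard basis $h,e,f$ of $\mathfrak{sl}_2$ has Gram determinant $-2$, and $C_0(h,e,f)=2$. Therefore
$$|C_0|^2=\frac{2^2}{-2}=-2\neq f_E(0).$$
This agrees with the formula, since $\tau_0=\pm\langle\mathrm{Id},\cdot\rangle$ has $|\tau_0|^2=-2$. ∎

## 8. Proof of Theorem D

In any associative algebra,
$$(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14[b,[a,c]].$$
In a quantization the right side lies in $\hbar^2A$. So $\bar A=A/\hbar^2A$ is a Poisson algebra, with product $\circ$ and bracket induced by $\hbar^{-1}[\,,\,]$.

We have $\bar A_0=R$. Since $V$ is projective, it lifts $R$-linearly to $\bar A$. The lift gives an isomorphism of graded commutative algebras $\mathcal O[\hbar]/\hbar^2\cong\bar A$. Under it, the bracket becomes $\{\,,\,\}+\hbar\omega$, where $\omega$ is a biderivation of degree $-2n$. The Jacobi identity for $\Theta,\Theta,\Theta$ gives $Q\,\omega(\Theta,\Theta)=0$.

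The elements of $A_{n+1}=\bar A_{n+1}$ with symbol $\Theta$ are $D=\Theta+\hbar\xi$ with $\xi\in\mathcal O_1$. They satisfy
$$\hbar^{-1}[D,D]\equiv\hbar\big(\omega(\Theta,\Theta)+2Q\xi\big)\pmod{\hbar^2}.$$
So a generating operator with symbol $\Theta$ exists exactly when $[\omega(\Theta,\Theta)]=0$ in $H^2(\mathcal O,Q)$.

Now let $A$ be the Rees algebra of $\mathcal D(M,S)$, formed as in §1.4. By [GMX, §§3.1–3.2], it is a complex quantization, and there are compatible connections $\nabla^E,\nabla^S$ whose curvatures satisfy
$$R^S=\gamma(R^E)+r\,\mathrm{id}_S .$$
Here $\gamma$ is the Clifford quantization map and $r$ is a 2-form. The term $\gamma(R^E)$ is a sum of ordinary commutators, so it is traceless. Hence $r=\operatorname{tr}R^S/\operatorname{rank}S$ represents a nonzero multiple of $c_1(S)$.

Use $\nabla^E$ to take $V=\Gamma(E)\oplus\mathfrak X(M)$, and fix a positive density on $M$. The lift
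$$\xi\mapsto\gamma(\xi),\qquad X\mapsto\nabla^S_X+\tfrac12\operatorname{div}X$$
is $R$-linear for $\circ$. The curvature formula gives $\omega(X,Y)=r(X,Y)$. On all other pairs of generators, $\omega$ vanishes by degree.

Since $\Theta=\xi^I\rho(e_I)$ modulo $\Gamma(\wedge^3E)$, we obtain
$$\omega(\Theta,\Theta)=\xi^I\xi^J\,r(\rho e_I,\rho e_J)=2\rho^*r .$$
Its class vanishes exactly when $\rho^*c_1(S)=0$. ∎
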